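\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1]{\par\medskip\noindent\textbf{\textit{#1}}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[Approximating cell-like maps]{Approximating Cell-Like Maps by Homeomorphisms: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of R. D. Edwards, a proper cell-like map from a manifold of dimension at least 5 onto an ANR with the disjoint disc property is a limit of homeomorphisms. The known proof amalgamates decompositions into null sequences, shrinks these, and unknots 1-LCC embeddings of 2-complexes. In dimension 5 it needs a long supplement, provided by Daverman and Halverson. This paper gives a short proof of the whole theorem in which none of these operations occurs and dimension 5 is not a special case. It rests on two lemmas. The first sweeps the large point-inverses off a simplex in short steps, the map being made generic again after each step. The second separates the images of two 2-simplices by Stallings' engulfing theorem, used without any control; the obstruction vanishes because a compact planar set has no cohomology above degree one.
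\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Approximation Theorem} (Edwards \cite{Ed1})\textbf{.}
\textit{Let $M$ be a topological manifold without boundary, of dimension $m\geq5$. Let $Q$ be an ANR with the disjoint disc property, and let $f:M\to Q$ be a proper cell-like surjection. Then for every open cover $\mathscr U$ of $Q$ there is a homeomorphism $g:M\to Q$ such that each pair $\{f(x),g(x)\}$ lies in a member of $\mathscr U$.}
\medskip

Manifolds are separable and metrizable, but need not be compact. Point-inverses will be called \emph{fibres}. A map is \emph{cell-like} if every neighborhood $U$ of a fibre contains a neighborhood of that fibre which contracts in $U$. The fibres then have the \v Cech cohomology of a point. The \emph{disjoint disc property} says that any two maps $D^2\to Q$ have arbitrarily close approximations with disjoint images.

\head{Notes.}

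(1). Edwards' proof, which followed work of Cannon \cite{Ca}, is given in \cite{Ed1}, outlined in \cite{Ed2}, and expounded in \cite{Da}. It tubes the elements of a 0-dimensional decomposition into a null sequence, shrinks that sequence by a many-layered squeeze, deduces a 1-LCC shrinking theorem, and then applies controlled unknotting to 1-LCC embeddings of 2-complexes. The last step as it stands requires $m\geq6$. The case $m=5$ is the subject of the forty-page paper \cite{DH}. None of those results is used or reproved here, and we need no theory of embedding dimension.

(2). Several ideas below are Edwards'. These are the Baire space of maps \cite{Ed3}, the induction on the dimension of subsets of $Q$, and the induction on the dimension of a test set in $M$, with a push along a subcone \cite{Ed1}. Shrinking by many short moves goes back to Bing \cite{Bi}, the use of dual skeleta to Stallings \cite{St}, and dense families of disjoint discs to Cannon \cite{Ca}. Verifying an engulfing hypothesis by duality and the Hurewicz theorem is classical; see \cite{Mc,BS}. The plan of first embedding 2-complexes, and only then making the map one-to-one over their images, should be compared with \cite{DH}.

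(3). The savings come from three points which we have not found in the literature. Making the map generic after every short push removes the need for null sequences (\S3). The same argument works relative to a 2-simplex, and this takes the place of unknotting (\S5). Finally, the induction on subsets of $Q$ removes the linking obstruction that arises in dimension 5 (\S4).

\medskip
We use textbook dimension theory \cite{HW} and algebraic topology, including duality and the Leray spectral sequence \cite{Br}. Beyond these we quote the following three results.

\head{Homotopy Theorem} (Lacher \cite{La}, Haver \cite{Ha}). \textit{A proper cell-like surjection $g$ between separable ANRs is a homotopy equivalence. It has homotopy inverses $s$ with $gs$ arbitrarily close to the identity.}

\head{Engulfing Theorem} (Stallings \cite{St}). \textit{Let $W'$ be an open subset of a PL $m$-manifold $W$ without boundary, with $(W,W')$ $k$-connected and $k\leq m-3$. Let $P$ be a closed subpolyhedron of $W$ with $\dim P\leq k$ and $P-W'$ compact. Then some compactly supported homeomorphism of $W$ carries $P$ into $W'$.}

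\head{Cellularity Criterion} (McMillan \cite{Mc}; see \cite{La,Ne} for topological manifolds). \textit{Let $F$ be a cell-like compactum in an $m$-manifold without boundary, $m\geq5$. Suppose each neighborhood $U$ of $F$ contains a neighborhood $U'$ such that loops in $U'-F$ contract in $U-F$. Then $F$ has arbitrarily small open neighborhoods homeomorphic to $\R^m$. In a PL manifold these are PL homeomorphic to $\R^m$ \textup{\cite{St}}.}

\section{Choosing maps generically}

This section sets up the space of maps in which the proof takes place. Until Step III of \S5 we assume that $M$ is a PL manifold. A \emph{simplex} in $M$ means a PL embedded simplex.

Fix a metric on $M$. Give $Q$ a metric $d$ in which closed balls are compact and each open ball $N_2(q)$ of radius 2 lies in a member of $\mathscr U$. (To any metric with compact closed balls, add $\sum_i|u_i(q)-u_i(q')|$, where $\{u_i\}$ is a locally finite partition of unity subordinate to a star refinement of $\mathscr U$.) The maps $M\to Q$ at finite uniform distance from $f$ are proper, and they form a complete metric space. In that space let $\F$ be the closure of
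\[
\{fh \mid h \text{ is a compactly supported homeomorphism of } M\}.
\]
For each such $h$, the map $g\mapsto gh$ is an isometry of $\F$.

Every $g\in\F$ has closed dense image, so it is onto. It is also cell-like. Indeed, given $q$ and $r>0$, choose $0<r'<r/2$ so that $f^{-1}N_{2r'}(q)$ contracts in $f^{-1}N_r(q)$, and choose $h$ with $d(fh,g)<r'$. Then $g^{-1}N_{r'}(q)$ lies in $(fh)^{-1}N_{2r'}(q)$, which contracts in $(fh)^{-1}N_r(q)\subset g^{-1}N_{2r}(q)$.

If $A\subset M$ is a 2-simplex or is empty, and $e:A\to Q$ is an embedding, put
\[
\F_e=\{g\in\F \mid g|A=e\}.
\]
This is a complete metric space, and it equals $\F$ when $A$ is empty. A property holds for \emph{generic} $g\in\F_e$ if it holds on a dense $G_\delta$ subset. By Baire's theorem, countably many generic properties can be imposed at once.

Four observations will be used repeatedly. In them $g\in\F$, and $K\subset Q$ is compact.

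\head{(A) Openness.} Let $\mathscr W$ be a family of open subsets of $M$. Since $g$ is proper, the points whose fibres lie in a member of $\mathscr W$ form an open set. If this set contains $K$, then for some $r>0$ every $g^{-1}N_r(q)$, $q\in K$, lies in a member of $\mathscr W$. Hence \emph{the condition that each fibre over $K$ lie in a member of $\mathscr W$ is an open condition on $g$.} By adjoining to $\mathscr W$ all open sets of diameter $<\delta$, we can restrict these statements to fibres of diameter $\geq\delta$. For closed $A,B\subset M$, the conditions $g(B)\cap K=\emptyset$ and $g(A)\cap g(B)\cap K=\emptyset$ are of this kind, with $\mathscr W=\{M-B\}$ and $\mathscr W=\{M-A,M-B\}$.

\head{(B) Dimension.} By the Homotopy Theorem, $K$ has maps to $M$ with arbitrarily small point-inverses, so $\dim K\leq m$. Taking the frontiers of a suitable countable basis of $K$, we see that \emph{a nonempty $K$ contains compacta $K_1,K_2,\dots$ of smaller dimension with $\dim(K-\bigcup K_i)\leq0$.} Each induction on $\dim K$ below starts with the trivial case $K=\emptyset$.

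\head{(C) Control.} Given $\eta>0$, a compactum in $Q$ of dimension $\leq0$ can be covered by finitely many disjoint connected open sets $V_j$ of diameter $<\eta$. \emph{If $h$ is a composition of homeomorphisms, each with compact support in one of the sets $g^{-1}(V_j)$, then $d(gh,g)<\eta$.}

\head{(D) Negligible sets.} Call $K$ \emph{negligible} if every map $D^2\to Q$ is a limit of maps into $Q-K$. Close maps into an ANR are joined by short homotopies, so in that case $(V,V-K)$ is 2-connected for each open $V\subset Q$. Applying the Homotopy Theorem over $V$ and over $V-K$, we find that
\begin{equation}\label{conn}
\bigl(g^{-1}(V),\,g^{-1}(V-K)\bigr)\ \text{is 2-connected.}
\end{equation}
A point of $Q$ is negligible, since of two disjoint approximations to a disc, at least one misses it. Thus a loop in $g^{-1}(V-\{q\})$ which contracts in $g^{-1}(V)$ already contracts in $g^{-1}(V-\{q\})$. The Cellularity Criterion now shows that \emph{each fibre of $g$ has arbitrarily small open neighborhoods PL homeomorphic to $\R^m$.} With ``PL'' deleted, this argument applies to a topological manifold $M$ as well.

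\section{Shrinking fibres which miss 2-simplices}

In this section we prove the following theorem. Let $A\subset M$ be a 2-simplex or empty, let $e:A\to Q$ be an embedding, and let $K\subset Q$ be compact. Call a set $E\subset M$ \emph{clear} if, for generic $g\in\F_e$, no nondegenerate fibre of $g$ over $K$ meets $E$. Subsets and countable unions of clear sets are clear.

\head{Relative Shrinking Theorem.} \textit{If every 2-simplex in $M-A$ is clear, then generic $g\in\F_e$ is one-to-one over $K$; that is, its fibres over $K$ are points.}

\head{Note.} The disjoint disc property enters this section only through the euclidean neighborhoods supplied by (D).
\medskip

The geometry is contained in one lemma about $\R^m$. Let $O$ be the open unit ball. For $E\subset\R^m$ and $J\subset(0,\infty)$, write $JE=\{sx\mid s\in J,\ x\in E\}$. Suppose $E$ and $A$ are disjoint closed subpolyhedra of $\R^m$, triangulated by linear simplices. Consider the affine hulls of the sets $\sigma$ and $\sigma\cup\alpha$, where $\sigma$ is a simplex of $E$ and $\alpha$ is a simplex of $A$. A point is \emph{in general position} if it lies in none of those hulls which are proper subspaces. Almost every point is in general position.

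\head{Sweeping Lemma.} \textit{Let $3\leq a<m$. Let $E$ and $A$ be disjoint closed subpolyhedra of $\R^m$, with $\dim E\leq a$, $\dim A\leq m-3$, and the origin in general position. Then there is a countable union $L\subset\R^m-A$ of simplices of dimension $<a$ with the following property. Suppose that $t>0$ and $\lambda>1$, that $Y\subset O$ is compact and $Y'\subset\R^m$ is closed, and that}
\begin{itemize}
\item[(1)] \textit{$Y$ and $Y'$ are disjoint, and both miss $L$;}
\item[(2)] \textit{$Y$ misses $\lambda tE$ and $A\cap[t,\lambda t]E$.}
\end{itemize}
\textit{Then there is a homeomorphism $h$ of $\R^m$, with compact support in $O-(A\cup Y')$ and moving points less than $\lambda-1$, such that $h(Y)$ misses $tE$.}

\pf{Proof that Sweeping Lemma $\Rightarrow$ Relative Shrinking Theorem.}
The idea is as follows. In a chart around a large fibre, a sufficiently dilated copy of a test simplex $E$ misses that fibre. We bring the copy back to $E$ in short steps, driving the large fibres ahead of it. The steps are too short to turn a tiny fibre into a large one, and the remaining fibres are either driven along too or left fixed.

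We induct on $\dim K$. The hypothesis passes to the sets $K_i$ of (B), so generic $g\in\F_e$ is one-to-one over all of them. Put
\[
S_\delta(g)=\{q\in K\mid \diam g^{-1}(q)\geq\delta\}.
\]
This set is compact by (A), and generic $g\in\F_e$ satisfies
\begin{equation}\label{zero}
\dim S_\delta(g)\leq0\quad\text{for all }\delta>0.
\end{equation}

By a second induction we shall show, for $2\leq a\leq m-1$, that all simplices in $M-A$ of dimension $\leq a$ are clear. This will prove the theorem. For then the union of the $(m-1)$-skeleta of the iterated barycentric subdivisions of a triangulation of $M-A$ is clear. But every nondegenerate fibre meets this union, because it is connected and has at most one point in $A$.

The case $a=2$ follows from the hypothesis. So let $3\leq a\leq m-1$, and let $E\subset M-A$ be an $a$-simplex. Fix $\delta>0$, and call a fibre \emph{large} if it lies over $K$ and has diameter $\geq3\delta$. The condition that all large fibres miss $E$ is open, by (A). It suffices to show that it is dense, for we may then let $\delta$ run through $1,\frac12,\frac13,\dots$. Thus, given $\eta>0$ and a map $g_0\in\F_e$ satisfying \eqref{zero}, we seek a map in $\F_e$ within $2\eta$ of $g_0$ whose large fibres miss $E$.

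\smallskip
\textit{The control.} Cover $S_{3\delta}(g_0)$ by sets $V_j$ as in (C). Let $\mathscr H$ be the group generated by the homeomorphisms with compact support in one of the sets $g_0^{-1}(V_j)-A$. Put
\[
\mathscr N=\{g\in\F_e\mid d(g,g_0h)<\eta\text{ for some }h\in\mathscr H\}.
\]
This set is open in $\F_e$ and invariant under composition with $\mathscr H$. Its members are within $2\eta$ of $g_0$. We shall stay in $\mathscr N$ throughout.

\smallskip
\textit{The charts.} Let $F$ be a large fibre of $g_0$. By (D), $F$ lies in a PL chart $\R^m$ contained in some $g_0^{-1}(V_j)$. When working in this chart we write $E$ and $A$ for their intersections with it. Choose the origin in general position; in particular $0\notin E$. If $F$ meets $A$, necessarily in a single point, choose the origin so near that point that the segment joining them misses $E$. Then $F$ misses the closed set $A\cap[1,\infty)E$. Rescale so that $F\subset O$.

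Next choose $\lambda>1$ so that points of $\overline O$ at euclidean distance $<\lambda-1$ are at distance $<\delta$ in $M$. For integers $k\geq0$ define open sets
\[
G(k)=O-\bigl(\lambda^kE\ \cup\ (A\cap[1,\infty)E)\bigr).
\]
Then $G(0)$ misses $E$, and $F\subset G(k)$ for large $k$.

Since $S_{3\delta}(g_0)$ is compact, finitely many such sets $G_1(k_1),\dots,G_r(k_r)$, each with its own chart and its own $\lambda$, have the following property for $g=g_0$:
\begin{equation}\label{state}
\text{every large fibre of $g$ lies in one of }G_1(k_1),\dots,G_r(k_r).
\end{equation}
The charts may overlap. They and their numbers $\lambda$ are now fixed. We claim that \emph{if some $g\in\mathscr N$ satisfies \eqref{state} and $k_i>0$, then some member of $\mathscr N$ satisfies \eqref{state} with $k_i$ lowered by one.} Repeated use of the claim brings every $k_i$ to zero, and this gives the map we seek.

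\smallskip
\textit{The step.} Work in the $i$th chart, and let $L$ be given by the Sweeping Lemma. It is clear, by the induction on $a$. The maps in $\mathscr N$ satisfying \eqref{state} form a nonempty open set. So we can choose among them a map $g$ which satisfies \eqref{zero}, and whose nondegenerate fibres over $K$ miss $L$.

Let $C_0$ be the set of points of $S_{3\delta}(g)$ whose fibres lie in no $G_j(k_j)$ with $j\neq i$. It is compact, and $g^{-1}(C_0)\subset G_i(k_i)$. By \eqref{zero} there is a set $C\supset C_0$, open and closed in $S_\delta(g)$, with $g^{-1}(C)\subset G_i(k_i)$. Let $Y=g^{-1}(C)$, and let $Y'$ be the part of $g^{-1}(S_\delta(g)-C)$ in the chart. The Sweeping Lemma applies with $t=\lambda^{k_i-1}$. Extended by the identity, its homeomorphism $h$ belongs to $\mathscr H$ and moves points of $M$ less than $\delta$.

The map $gh^{-1}$ lies in $\mathscr N$, and its fibre over $q\in K$ is $h(g^{-1}(q))$. There are three cases.
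\begin{itemize}
\item[(i)] If $q\in C$, this fibre lies in $G_i(k_i-1)$, since $h(Y)\subset O-tE$ and $h(Y)\cap A=Y\cap A$.
\item[(ii)] If $q\in S_\delta(g)-C$, the fibre is unchanged. If it is large, it lies in some $G_j(k_j)$ with $j\neq i$, since $q\notin C_0$.
\item[(iii)] If $q\notin S_\delta(g)$, the fibre has diameter $<\delta+2\delta$, so it is not large.
\end{itemize}
This proves the claim and the theorem.\done

\pf{Proof of the Sweeping Lemma.}
We shall squeeze the relevant part of $Y$ toward an $(m-a)$-dimensional polyhedron. That polyhedron can be pushed inward off $tE$ by a move supported near a 2-dimensional set, which we include in $L$.

\smallskip
\textit{The set $L$.} A \emph{ray} will mean a set $(0,\infty)x$ with $x\neq0$. The sets whose dimensions we now count are all countable unions of convex polytopes. The union $\Gamma=(0,\infty)E$ of the rays through $E$ has dimension $\leq a+1$.

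We first check that $\dim(\Gamma\cap A)\leq a-2$. Let $\sigma$ and $\alpha$ be simplices of $E$ and $A$. If the affine hull of $\sigma\cup\alpha$ is proper, it misses the origin. It contains every line meeting both $\sigma$ and $\alpha$, so no ray meets both. If that hull is $\R^m$, then the linear span of $\sigma$ and the affine hull of $\alpha$ are disjoint or transverse. Their intersection therefore has dimension at most $(a+1)+(m-3)-m=a-2$. It follows that the union $R$ of the rays meeting both $E$ and $A$ has dimension $\leq a-1$.

For $w\in\R^m$ and $n\geq1$, divide $\R^m$ into closed cubes with vertex set $w+\frac1n\mathbb Z^m$. Let $L_n$ be the $(a-1)$-skeleton and $P_n$ the dual $(m-a)$-skeleton. In the coordinates $u_j=n(x_j-w_j)$, a point is outside $L_n$ when at least $a$ of the $u_j$ are not integers, and it is in $P_n$ when at least $a$ of them lie in $\mathbb Z+\frac12$. Thus $P_n$ is a countable union of $(m-a)$-planes. For almost every $w$ we have
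\[
P_n\cap R=\emptyset\quad\text{and}\quad\dim(P_n\cap\Gamma)\leq1\qquad\text{for all }n.
\]
Fix such a $w$. The union $Z_n$ of the rays meeting both $E$ and $P_n$ then misses $A$, and it has dimension $\leq2<a$. Put
\[
L=\bigcup_n\bigl((L_n-A)\cup Z_n\bigr).
\]

Now let $t,\lambda,Y,Y'$ be given, and write $T$ for the closed set $[t,\lambda t]E$. By hypothesis the compact set $Y\cap T$ lies in the open set
\[
\Omega=O-(A\cup Y'\cup\lambda tE).
\]
Choose $n$ so large that the union $N$ of the cubes meeting both $Y$ and $T$ lies in $\Omega$, and that $\sqrt m/n+(1-1/\lambda)<\lambda-1$. Put $P=P_n\cap N$.

\smallskip
\textit{The push.} The compact set $Z=[1/\lambda,1](P\cap T)$ lies in $O\cap Z_n$, so it misses $A\cup Y'$. Choose a smooth function $\nu:\R^m\to[0,1]$, equal to 1 on $Z$, with compact support in $O-(A\cup Y')$. Let $\phi$ be the flow of the vector field $-\nu(x)x$ at time $\log\lambda$. Then $\phi(x)\in[1/\lambda,1]x$ for all $x$, so the closed set $\phi^{-1}(tE)$ lies in $T$. For $x\in P\cap T$ we have $\phi(x)=x/\lambda$, and this is not in $tE$ because $P$ misses $\lambda tE$. Hence
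\begin{equation}\label{push}
\phi^{-1}(tE)\subset T-P.
\end{equation}

\smallskip
\textit{The squeeze.} Take the vector field with components $\sin2\pi u_j$, and multiply it by a smooth function equal to 1 on $N$ with compact support in $\Omega$. The resulting flow $\psi_s$ preserves every cube. On $N$ it drives each nonintegral coordinate $u_j$ to the nearest point of $\mathbb Z+\frac12$.

The compact set $Y\cap N$ misses $A$ and $L$, so it misses $L_n$. Therefore $\psi_s(Y\cap N)$ lies in any prescribed neighborhood of $P$ once $s$ is large. A point of $Y-N$ lies in a cube which misses $T$, and it stays in that cube. By \eqref{push}, $\psi_s(Y)$ misses $\phi^{-1}(tE)$ for large $s$. For such $s$, put $h=\phi\psi_s$. It has the required support, it moves points at most $\sqrt m/n+(1-1/\lambda)$, and $h(Y)$ misses $tE$.\done

\section{Embedding 2-simplices}

Here the disjoint disc property is used to supply the hypothesis of the Relative Shrinking Theorem.

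\head{Embedding Theorem.} \textit{Let $A$ be a 2-simplex in $M$.}
\begin{itemize}
\item[(1)] \textit{For generic $g\in\F$, the restriction $g|A$ is an embedding with negligible image.}
\item[(2)] \textit{Let $e:A\to Q$ be an embedding with negligible image, and let $B$ be a 2-simplex in $M-A$. Then $g(B)\cap e(A)=\emptyset$ for generic $g\in\F_e$.}
\end{itemize}
\medskip

Both parts come from the next lemma, by induction on dimension in $Q$.

\head{Separation Lemma.} \textit{Let $g\in\F$, let $K\subset Q$ be a negligible compactum, and let $B\subset M$ be a 2-simplex. Let $A$ be either empty, or a 2-simplex in $M-B$ with $K\subset g(A)$. Let $S$ be the set of points of $K$ which lie in $g(B)$ or have more than one preimage in $A$, and suppose $\dim S\leq0$. Then for each $\eta>0$ there is a homeomorphism $h$ of $M$, with compact support in $M-A$, such that $d(gh,g)<\eta$ and $gh(B)\cap K=\emptyset$.}

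\head{Note.} When $m=5$, a homotopy of $B$ off $g^{-1}(K)$ may have to cross $A$. The hypothesis on $S$ makes the group containing this obstruction vanish.

\pf{Proof that Separation Lemma $\Rightarrow$ Embedding Theorem.}
We begin with a statement which includes (2).

\smallskip
\noindent$(*)$ \textit{Let $K$ be a negligible compactum and $B$ a 2-simplex. Let $A$ be empty, or let it be a 2-simplex in $M-B$ embedded by $e$ with $K\subset e(A)$. Then $g(B)\cap K=\emptyset$ for generic $g\in\F_e$.}
\smallskip

The condition is open. By induction on $\dim K$, for generic $g\in\F_e$ the set $g(B)$ misses the sets $K_i$ of (B). For such $g$ we have $S\subset K-\bigcup K_i$. So the lemma approximates $g$ by maps $gh\in\F_e$ which satisfy the condition. This proves $(*)$.

Now let $A$ be a 2-simplex. Consider the sequences $(\beta_1,\beta_2,\dots)$ of maps $D^2\to Q$. They form a countable product of separable complete metric spaces. In this product, the disjoint disc property makes it generic that the images are pairwise disjoint. It is also generic that every tail of the sequence is dense in the space of maps $D^2\to Q$. Fix a sequence with both properties. Each $\beta_i(D^2)$ is negligible, because the later terms miss it. By $(*)$, applied in $\F$ with $A$ in the role of $B$, the set $g(A)$ misses every $\beta_i(D^2)$ for generic $g\in\F$. For such $g$ the set $g(A)$ is negligible.

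For injectivity we prove the following by induction on $\dim K$.

\smallskip
\noindent$(**)$ \textit{Let $K\subset Q$ be compact. For any disjoint 2-simplices $A$ and $B$, generic $g\in\F$ has $g(A)\cap g(B)\cap K=\emptyset$.}
\smallskip

Distinct points of $A$ lie in disjoint 2-simplices of some iterated barycentric subdivision of $A$. So $(**)$ for a given $K$ implies that, for generic $g$, no point of $K$ has two preimages in $A$. Since $Q$ is $\sigma$-compact, $(**)$ will complete the proof of (1).

The condition in $(**)$ is open. For generic $g$, the set $g(A)$ is negligible. By induction we may also assume that no point of $\bigcup K_i$ lies in $g(A)\cap g(B)$ or has two preimages in $A$. The lemma then applies to the compactum $K\cap g(A)$. Since $gh(A)=g(A)$, the resulting approximations $gh$ satisfy the condition.\done

\pf{Proof of the Separation Lemma.}
The compact set $g(B)\cap K$ has dimension $\leq0$. Cover it by sets $V_j$ as in (C). Let $V$ be one of them, and put
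\[
U=g^{-1}(V),\qquad X=U\cap g^{-1}(K),\qquad W=U-A,\qquad W'=W-X.
\]
We shall show that $(W,W')$ is 2-connected. This is enough. Indeed $B\cap U$ is a closed subpolyhedron of $W$ of dimension $\leq2\leq m-3$, and its part outside $W'$ is the compact set $B\cap X$. The Engulfing Theorem moves $B\cap U$ into $W'$ by a homeomorphism with compact support in $W$. The composition of these homeomorphisms, one for each $V_j$, is the required $h$.

By \eqref{conn}, $(U,U-X)$ is 2-connected. This settles the case $A=\emptyset$, so suppose that $A$ is a 2-simplex and $K\subset g(A)$. The set $U$ is connected. Since $A$ has codimension $\geq3$, removing it from an open set changes neither $\pi_0$ nor $\pi_1$. Hence $W$ and $W'$ are connected, and their inclusions in $U$ induce isomorphisms on $\pi_1$. Let tildes denote preimages in the universal cover of $U$. Then $\widetilde W$ and $\widetilde W'$ are simply connected. Put $X^*=\widetilde W-\widetilde W'$, the preimage of $X-A$. The Hurewicz theorem and duality in the orientable manifold $\widetilde W$ give
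\[
\pi_2(W,W')\cong H_2(\widetilde W,\widetilde W')\cong H_c^{m-2}(X^*).
\]
Here cohomology is \v Cech cohomology with integer coefficients. As $m-2\geq3$, it remains to show that $H^j_c(X^*)=0$ for $j\geq3$.

Let $p:X^*\to K$ be the covering projection followed by $g$. Its Leray spectral sequence with compact supports is
\[
H^i(K;\mathscr R^j)\Longrightarrow H_c^{i+j}(X^*),
\]
where the sheaf $\mathscr R^j$ has stalk $H^j_c(p^{-1}(q))$ at $q$. If $q\notin V$, then $p^{-1}(q)$ is empty. If $q\in K\cap V$, the fibre $F=g^{-1}(q)$ contracts in $U$, so $p^{-1}(q)$ is a topological sum of copies of $F-A$. Since $F$ has the cohomology of a point and meets $A$,
\[
H^j_c(F-A)\cong H^j(F,F\cap A)\cong\widetilde H^{j-1}(F\cap A),
\]
the last group being reduced cohomology. Now $F\cap A$ is a compact planar set, so this group is zero for $j\geq3$. If $q\notin S$, then $F\cap A$ is a point, and the group is zero for all $j$. Thus $\mathscr R^j=0$ for $j\geq3$, and every $\mathscr R^j$ has zero stalks off $S$.

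A sheaf on $K$ with zero stalks off $S$ is soft. For a section over a closed set extends over a neighborhood of that set. Since $\dim S\leq0$, this neighborhood contains the closure of a smaller one whose frontier misses $S$ \cite[Chapter II]{HW}. The section vanishes on that frontier, so its restriction to the smaller neighborhood extends by zero to all of $K$.

Soft sheaves have no higher cohomology. Hence $H^j_c(X^*)\cong H^0(K;\mathscr R^j)$, and this is zero for $j\geq3$.\done

\section{Proof of the Approximation Theorem}

The Relative Shrinking Theorem is applied twice, first with a 2-simplex held fixed and then with nothing held fixed. A last step removes the assumption that $M$ is PL.

\head{Step I.} \textit{Let $A$ be a 2-simplex in $M$. For generic $g\in\F$, no nondegenerate fibre meets $A$.}

\smallskip
By (A), this property is a countable intersection of open conditions: for a given compactum and a given $\delta$, the fibres over it of diameter $\geq\delta$ must lie in $M-A$. So we need only prove that it is dense. By part (1) of the Embedding Theorem, it suffices to approximate a map $g\in\F$ for which $e=g|A$ is an embedding with negligible image. Take $K=e(A)$. By part (2), every 2-simplex in $M-A$ is clear for this $e$ and $K$. The Relative Shrinking Theorem shows that $g$ is a limit of maps $g'\in\F_e$ which are one-to-one over $K=g'(A)$. No nondegenerate fibre of such a map meets $A$.

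\head{Step II.} \textit{The theorem holds when $M$ is a PL manifold.}

\smallskip
By Step I, the Relative Shrinking Theorem applies with $A$ empty and with any compact $K\subset Q$. Countably many compacta cover $Q$. So generic $g\in\F$ is a proper continuous bijection, that is, a homeomorphism. In particular there is a homeomorphism $g$ with $d(g,f)<1$. By the choice of $d$, each pair $\{f(x),g(x)\}$ lies in a member of $\mathscr U$.

\head{Step III.} \textit{The theorem holds for every topological manifold $M$.}

\smallskip
This is the usual passage from local to global. By (D), we can refine $\mathscr U$ so that the preimage under $f$ of each member lies in an open $m$-cell. Choose $d$ for this cover as in \S2. Let $V_1,V_2,\dots$ be a locally finite cover of $Q$ by open sets of diameter $<1$. We construct proper cell-like surjections $f=f_0,f_1,\dots$ such that $d(f_i,f_{i-1})\leq2^{-i}$ and $f_i$ is one-to-one over $V_1\cup\dots\cup V_i$.

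Given $f_{i-1}$, put $U_i=f_{i-1}^{-1}(V_i)$. Then $f(U_i)$ lies in an open ball of radius 2. So $U_i$ is an open subset of an $m$-cell, and has a PL structure. The open set $V_i$ is an ANR with the disjoint disc property. Cover it by the open sets whose diameter is less than both $2^{-i}$ and their distance from $Q-V_i$. Step II, applied to $f_{i-1}|U_i$ and this cover, gives a homeomorphism $g_i:U_i\to V_i$ with
\[
d\bigl(g_i(x),f_{i-1}(x)\bigr)\leq\min\bigl\{2^{-i},\ d(f_{i-1}(x),Q-V_i)\bigr\}.
\]
Let $f_i$ equal $g_i$ on $U_i$ and $f_{i-1}$ elsewhere. The inequality makes $f_i$ continuous and proper. Its fibres over $V_i$ are points, and its other fibres are those of $f_{i-1}$. So $f_i$ is as required.

The limit $g$ of the $f_i$ satisfies $d(g,f)\leq1$, so it is proper. On any compact subset of $M$, all the $f_i$ take values in one compact subset of $Q$, and this meets only finitely many $V_i$. The sequence is therefore eventually constant on each compact set. For $q\in Q$, the fibres over $q$ of $g$ and of all the $f_i$ lie in the compact set $\{x\mid d(f(x),q)\leq1\}$. Hence $g^{-1}(q)=f_i^{-1}(q)$ for large $i$, and this is a single point. Thus $g$ is a homeomorphism, and each pair $\{f(x),g(x)\}$ lies in a member of $\mathscr U$. The Approximation Theorem is proved.\done

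\begin{thebibliography}{Hu-Wa}

\bibitem[Bi]{Bi} R. H. Bing, \textit{Upper semicontinuous decompositions of $E^3$}, Ann. of Math. (2) \textbf{65} (1957), 363--374.

\bibitem[Br]{Br} G. E. Bredon, \textit{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem[Br-Se]{BS} J. L. Bryant and C. L. Seebeck III, \textit{Locally nice embeddings in codimension three}, Quart. J. Math. Oxford (2) \textbf{21} (1970), 265--272.

\bibitem[Ca]{Ca} J. W. Cannon, \textit{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. (2) \textbf{110} (1979), 83--112.

\bibitem[Da]{Da} R. J. Daverman, \textit{Decompositions of Manifolds}, Academic Press, 1986.

\bibitem[Da-Ha]{DH} R. J. Daverman and D. M. Halverson, \textit{The cell-like approximation theorem in dimension 5}, Fund. Math. \textbf{197} (2007), 81--121.

\bibitem[Ed1]{Ed1} R. D. Edwards, \textit{Approximating certain cell-like maps by homeomorphisms}, manuscript, 1977; arXiv:1607.08270.

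\bibitem[Ed2]{Ed2} R. D. Edwards, \textit{The topology of manifolds and cell-like maps}, Proc. Internat. Congress of Mathematicians (Helsinki, 1978), Acad. Sci. Fennica, 1980, 111--127.

\bibitem[Ed3]{Ed3} R. D. Edwards, \textit{Suspensions of homology spheres}, arXiv:math/0610573, Prologue.

\bibitem[Ha]{Ha} W. E. Haver, \textit{Mappings between ANRs that are fine homotopy equivalences}, Pacific J. Math. \textbf{58} (1975), 457--461.

\bibitem[Hu-Wa]{HW} W. Hurewicz and H. Wallman, \textit{Dimension Theory}, Princeton University Press, 1941.

\bibitem[La]{La} R. C. Lacher, \textit{Cell-like mappings. I}, Pacific J. Math. \textbf{30} (1969), 717--731.

\bibitem[Mc]{Mc} D. R. McMillan, Jr., \textit{A criterion for cellularity in a manifold}, Ann. of Math. (2) \textbf{79} (1964), 327--337.

\bibitem[Ne]{Ne} M. H. A. Newman, \textit{The engulfing theorem for topological manifolds}, Ann. of Math. (2) \textbf{84} (1966), 555--571.

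\bibitem[St]{St} J. Stallings, \textit{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\end{thebibliography}

\end{document}
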